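\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Expansions of bipartite graphs with small Tur\'an number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C35, 05C65}
\keywords{Expansions, generalized Tur\'an problems, random geometric graphs.}

\begin{abstract}
How small must the Tur\'an number of a bipartite graph $G$ be to guarantee that its $3$-uniform expansion has Tur\'an number $O(n^2)$? Kostochka, Mubayi, and Verstra\"ete proved that $o(n^{\varphi})$ suffices, where $\varphi=1.618\ldots$ is the golden ratio, while complete bipartite graphs and random graphs suggest that $O(n^{5/3})$ should suffice. We show that it does not: there is a graph with Tur\'an number $O(n^{5/3-\delta})$, for some $\delta>0$, whose expansion has Tur\'an number $\Omega(n^{2+1/108})$. We also show that the triangle estimate behind the golden ratio is nearly optimal, by constructing graphs with $n^{2.001}$ triangles in which any $m$ vertices span $O(m^{1.623})$ edges.
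\end{abstract}

\maketitle

\section{Introduction}

Many classical questions about hypergraphs can be phrased in terms of expansions of graphs. The \emph{expansion} $G^+$ of a graph $G$ is the $3$-uniform hypergraph obtained by adding a different new vertex to each edge of $G$. We write $\ex_3(n,G^+)$ for the largest number of edges in a $G^+$-free $3$-uniform hypergraph on $n$ vertices. See \cite{MV} for a survey.

Kostochka, Mubayi, and Verstra\"ete~\cite{KMV} singled out, as one of the main open problems in the area, the question of which graphs satisfy $\ex_3(n,G^+)=O(n^2)$. This is a question about the generalized Tur\'an number $\ex(n,K_3,G)$ of Alon and Shikhelman~\cite{AS}, the largest number of triangles in an $n$-vertex $G$-free graph, because
\begin{equation}\label{eqn:reduction}
\ex(n,K_3,G)\le \ex_3(n,G^+)\le \ex(n,K_3,G)+O(n^2).
\end{equation}
For the first inequality, the triangles of a $G$-free graph form a $G^+$-free hypergraph. For the second, repeatedly delete all triples through a pair that lies in fewer than $|V(G^+)|$ triples. The pairs that remain covered form a $G$-free graph.

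We consider bipartite $G$. It was shown in \cite{KMV} that $\ex_3(n,G^+)=O(n^2)$ whenever $\ex(n,G)=o(n^\varphi)$, where $\varphi=(1+\sqrt5)/2$. The golden ratio arises as follows. Call a graph \emph{$(C,\alpha)$-sparse} if, for every $m$, any $m$ of its vertices span at most $Cm^\alpha$ edges. The vertices of such a graph can be ordered so that each has $O(n^{\alpha-1})$ later neighbors, and these span $O(n^{\alpha(\alpha-1)})$ edges. The number of triangles is therefore
\begin{equation}\label{eqn:upper}
O\big(n^{\alpha^2-\alpha+1}\big),
\end{equation}
which is $O(n^2)$ for $\alpha\le\varphi$.

The standard examples have far fewer triangles than \eqref{eqn:upper} allows. A random graph with $n^\alpha$ edges has about $n^{3\alpha-3}$ triangles. Likewise, for $r\ge3$ and $t>(r-1)!$, the graph $K_{r,t}$ has Tur\'an exponent $\alpha=2-1/r$, and $\ex_3(n,K_{r,t}^+)=\Theta(n^{3-3/r})=\Theta(n^{3\alpha-3})$ \cite{KMV,AS}. It is thus natural to ask whether $\varphi$ can be replaced by $5/3$. We know of no earlier example with $\ex(n,G)=O(n^{5/3})$ and superquadratic $\ex_3(n,G^+)$.

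Our first theorem shows that the answer is negative. Let $S_{r,k}$ be the vertex-edge incidence graph of the complete $r$-partite $r$-uniform hypergraph with parts of size $k$. It has $rk$ vertices on one side, which we call \emph{roots}, and $k^r$ vertices of degree $r$ on the other.

\begin{theorem}\label{thm:main}
For every $r\ge3$ there are $k\in\mathbb N$ and $\delta>0$ such that $G=S_{r,k}$ satisfies
\[
\ex(n,G)=O\big(n^{2-1/r-\delta}\big)\qquad\text{and}\qquad \ex_3(n,G^+)=\Omega\big(n^{3-3/r+1/(4r^3)}\big).
\]
In particular, some bipartite graph $G$ has $\ex(n,G)=O(n^{5/3-\delta})$ and $\ex_3(n,G^+)=\Omega(n^{2+1/108})$.
\end{theorem}

If all degrees on one side of $G$ are at most $r$, then $\ex(n,G)=O(n^{2-1/r})$, just as for $K_{r,t}$ \cite{Fur,AKS}. Theorem~\ref{thm:main} shows that the corresponding extension of the bound for $K_{r,t}^+$ fails for every $r\ge3$. Together with \cite{KMV}, it also shows that degrees at most $r$ on one side force $\ex_3(n,G^+)=O(n^2)$ if and only if $r\le2$.

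Our second theorem shows that \eqref{eqn:upper} is close to the truth for sparse graphs. All logarithms are natural. For $0<\rho<1$, let
\begin{align*}
I(\rho)&=\tfrac12(1+\rho)\log(1+\rho)+\tfrac12(1-\rho)\log(1-\rho),\\
J(\rho)&=\tfrac14(1+3\rho)\log(1+3\rho)+\tfrac34(1-\rho)\log(1-\rho).
\end{align*}

\begin{theorem}\label{thm:sparse}
Let $8/5\le\alpha<2$, and put $\beta=2-\alpha$, $\rho=\beta/\alpha$, and $\tau(\alpha)=3-\beta J(\rho)/I(\rho)$. For every $\varepsilon>0$ there is a constant $C$ such that, for all large $n$, some $(C,\alpha)$-sparse graph on $n$ vertices has at least $n^{\tau(\alpha)-\varepsilon}$ triangles.
\end{theorem}

The exponent in \eqref{eqn:upper} equals $3-3\beta+\beta^2$, and random graphs give $3-3\beta$. By Taylor expansion,
\[
\tau(\alpha)=3-3\beta+\beta^2-\beta^3/4+O(\beta^4),
\]
so the term $\beta^2$ is correct as $\beta\to0$. For $\alpha=1.623$ we have $I(\rho)=0.02722\ldots$ and $J(\rho)=0.07211\ldots$, which gives $\tau(\alpha)>2.001$. Hence the exponent at which sparse graphs begin to have superquadratically many triangles lies between $\varphi=1.618\ldots$ and $1.623$. We do not determine it exactly. For a single forbidden graph, we show only that the threshold is strictly less than $5/3$, and our value of $\delta$ is very small.

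Both theorems use a random geometric graph on the discrete cube. The excess of triangles in high-dimensional random geometric graphs was studied by Bubeck, Ding, Eldan, and R\'acz~\cite{BDER}, and Ma, Shen, and Xie~\cite{MSX} used such correlations to improve lower bounds for Ramsey numbers. Randomly sampled Hamming graphs also appear in the recent counterexample to Erd\H{o}s's degeneracy conjecture~\cite{OAI}. The upper bound in Theorem~\ref{thm:main} is a case of an observation of Conlon and Lee~\cite{CL} on subdivisions of partite hypergraphs, and we include a proof for completeness.

\section{Proofs}

We use two known results. The first is the two-set form of Bonami's hypercontractive inequality~\cite{Bon} (see \cite[Chapters~9 and~10]{OD}). Let $\mu$ be the uniform probability measure on $Q=\{-1,1\}^D$.

\begin{theorem}[Hypercontractivity]\label{thm:hyper}
Let $0<\rho<1$, and let $(x,y)\in Q^2$ have density $\prod_{j=1}^D(1+\rho x(j)y(j))$ with respect to $\mu\times\mu$. Then $\PP(x\in A,\ y\in B)\le(\mu(A)\mu(B))^{1/(1+\rho)}$ for all $A,B\subseteq Q$.
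\end{theorem}

The second is the regularization lemma of Erd\H{o}s and Simonovits~\cite{ES} (see also \cite{JS}).

\begin{theorem}[Erd\H{o}s--Simonovits]\label{thm:regular}
For every $0<\gamma<1$ there are $c,K>0$ such that the following holds for large $n$. Every $n$-vertex graph with at least $n^{1+\gamma}$ edges has a subgraph on $m\ge n^c$ vertices, with at least $cm^{1+\gamma}$ edges, whose maximum degree is at most $K$ times its minimum degree.
\end{theorem}

We now describe the construction. Fix $\rho,R\in(0,1)$, let $n$ be large, and put $D=\lceil R^{-1}\log n\rceil$, so that $n\le e^{RD}$. For $x\in Q$, let
\[
N(x)=\{y\in Q: \ip{x}{y}\ge\rho D\}.
\]
Choose $x_1,\dots,x_n\in Q$ independently and uniformly. Let $H=H(n,\rho,R)$ be the graph on $\{1,\dots,n\}$ in which distinct $i$ and $j$ are adjacent when $x_j\in N(x_i)$. We write $I=I(\rho)$ and $J=J(\rho)$.

The function $f(x)=(1+x)\log(1+x)$ satisfies $f(x)\le x+x^2/2-x^3/6+x^4/12$ for $x\ge0$. The same holds for $-1<x<0$ with $x^4/3$ as the last term. Hence
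\begin{equation}\label{eqn:taylor}
I\le \tfrac12\rho^2+\tfrac14\rho^4\qquad\text{and}\qquad J\le\tfrac32\rho^2-\rho^3+2\rho^4.
\end{equation}
The term $-\rho^3$ produces the extra triangles. We shall see that the geometry helps copies of $S_{r,k}$ only at order $\rho^4$.

\begin{lemma}\label{lem:triangles}
Suppose that $J<3R$. Then every event of probability $1-O(n^{-3})$ contains an outcome in which $H$ has at least $n^{3-J/R-o(1)}$ triangles.
\end{lemma}

\begin{proof}
Consider three independent uniform points of $Q$. In each coordinate, either all three agree, or exactly one differs from the other two. These four possibilities are equally likely. If each of the last three occurs exactly $\lfloor(1-\rho)D/4\rfloor$ times, then all three inner products are at least $\rho D$. By Stirling's formula, this has probability $e^{-JD-o(D)}$. Thus the expected number of triangles is at least $n^{3-J/R-o(1)}$. The outcomes outside the given event contribute $O(1)$ to this expectation.
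\end{proof}

If $a_1,\dots,a_s\in Q$ have sum $\sigma$, then every $y\in N(a_1)\cap\dots\cap N(a_s)$ satisfies $\ip{y}{\sigma}\ge s\rho D$. Hoeffding's inequality therefore gives
\begin{equation}\label{eqn:common}
\mu\big(N(a_1)\cap\dots\cap N(a_s)\big)\le\exp\left(-\frac{s^2\rho^2D^2}{2\|\sigma\|^2}\right),
\end{equation}
where the norm is Euclidean and the right-hand side is read as $0$ if $\sigma=0$. The next lemma controls $\|\sigma\|$ for all $s$-sets of vertices at once.

\begin{lemma}\label{lem:means}
Let $w>2R$, and let $s$ be sufficiently large in terms of $w$ and $R$. With probability at least $1-n^{-3}$, every set $S$ of $s$ vertices satisfies
\begin{equation}\label{eqn:mean}
\Big\|\frac1s\sum_{i\in S}x_i\Big\|^2\le wD.
\end{equation}
\end{lemma}

\begin{proof}
Fix $0<\lambda<1$ with $\lambda w>2R$. If $Z$ is a sum of $s$ independent random signs and $g$ is an independent standard Gaussian, then
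\[
\E e^{\lambda Z^2/(2s)}=\E e^{gZ\sqrt{\lambda/s}}\le\E e^{\lambda g^2/2}=(1-\lambda)^{-1/2}.
\]
By Markov's inequality, a given set violates \eqref{eqn:mean} with probability at most $(1-\lambda)^{-D/2}e^{-\lambda wsD/2}$. There are at most $e^{RsD}$ sets. For large $s$, the union bound is at most $e^{-3RD}\le n^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with the lower bound. Put
\[
\rho=\frac1{3r^2},\qquad w=r\rho^2,\qquad R=\frac{w}{2(1+rw)},\qquad R'=\frac{w}{2(1+(r-1)w)}.
\]
Then $w>2R$, $R'>R$, and $rw=\rho/3$. By \eqref{eqn:taylor} and $\rho\le1/27$,
\[
\frac JR\le\frac3r\Big(1-\frac{2\rho}3+\frac{4\rho^2}3\Big)\Big(1+\frac\rho3\Big)
\le\frac3r\Big(1-\frac\rho3+\frac{4\rho^2}3\Big)<\frac3r\Big(1-\frac\rho4\Big)=\frac3r-\frac1{4r^3}.
\]
In view of \eqref{eqn:reduction} and Lemma~\ref{lem:triangles}, it is enough to prove that, for a large constant $k$, the graph $H$ contains $S_{r,k}$ with probability $O(n^{-3})$. By Lemma~\ref{lem:means} with $s=rk$, we need only consider copies whose set of roots satisfies \eqref{eqn:mean}.

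Fix an injection from $V(S_{r,k})$ to $V(H)$, and expose the points assigned to the roots. Let $u_1,\dots,u_r$ be the averages of these points over the $r$ parts. Put $u=(u_1+\dots+u_r)/r$, and assume that $\|u\|^2\le wD$. For each of the $k^r$ transversals $e$ of the parts, let $\sigma_e$ be the sum of its $r$ points. Since $\sum_i\|u_i\|^2\ge r\|u\|^2$, we have
\[
\frac1{k^r}\sum_e\|\sigma_e\|^2=rD+\sum_{i\ne j}\ip{u_i}{u_j}\le rD+r(r-1)\|u\|^2\le rD\big(1+(r-1)w\big).
\]
The points assigned to the other $k^r$ vertices are independent. By \eqref{eqn:common} and the convexity of $x\mapsto1/x$, the conditional probability that our injection is an embedding is at most
\[
\exp\Big(-\sum_e\frac{r^2\rho^2D^2}{2\|\sigma_e\|^2}\Big)\le e^{-k^rR'D}.
\]
There are at most $e^{(rk+k^r)RD}$ injections. As $R'>R$, the union bound is at most $e^{-3RD}\le n^{-3}$ when $k$ is large. This proves the lower bound.

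For the upper bound, let $\delta=1/(2r^2k^r)$ and $\gamma=1-1/r-\delta$. Suppose that an $S_{r,k}$-free graph has $n$ vertices and at least $n^{1+\gamma}$ edges, with $n$ large. Apply Theorem~\ref{thm:regular}, and then delete edges at random if necessary. This gives an $S_{r,k}$-free graph $F$ on $m\ge n^c$ vertices with all degrees $\Theta(m^\gamma)$.

Call an $r$-set in $F$ \emph{heavy} if it has at least $t=rk+k^r$ common neighbors, and \emph{light} if it has between $1$ and $t-1$. If all $r$-subsets of some $rk$-set were heavy, we could embed $S_{r,k}$ greedily. So every $rk$-subset of a neighborhood contains a light $r$-set. By averaging, at least a $\binom{rk}{r}^{-1}$ fraction of the $r$-subsets of each neighborhood are light. Each light set lies in fewer than $t$ neighborhoods, so the number of light sets is $\Omega(m^{1+r\gamma})=\Omega(m^{r-r\delta})$.

By $r$ applications of Jensen's inequality, as in \cite{Erd}, there are
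\[
\Omega\big(m^{rk-r\delta k^r}\big)=\Omega\big(m^{rk-1/(2r)}\big)
\]
maps from the roots to $V(F)$ that send every transversal to a light $r$-set. Only $O(m^{rk-1})$ of them fail to be injective or send some root to a common neighbor of the image of a transversal. Moreover, only $O(m^{1+(r+1)\gamma})=O(m^{r+1-1/r})$ sets of $r+1$ vertices have a common neighbor, so only $O(m^{rk-1/r})$ maps have such a set in their image.

Take a map with none of these defects, and choose a common neighbor for the image of each transversal. The chosen vertices are not images of roots. They are distinct because two different transversals cover at least $r+1$ roots. Thus $F$ contains $S_{r,k}$, a contradiction.
\end{proof}

To prove Theorem~\ref{thm:sparse}, we transfer Theorem~\ref{thm:hyper} from the cube to the random sample. For this we use the standard device of approximating a measure by a short sample from it.

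\begin{lemma}\label{lem:transfer}
With probability $1-O(n^{-3})$, every probability measure $\nu$ on $Q$ and every $0<q\le1$ satisfy
\[
\big|\{i:\nu(N(x_i))\ge q\}\big|\le 2n\,\mu\big(\{x\in Q:\nu(N(x))\ge q/4\}\big)+\frac{85D^2}{q}.
\]
\end{lemma}

\begin{proof}
For $j\ge1$ and $z\in Q^j$, let $A_z$ be the set of $x\in Q$ such that at least $8D$ entries of $z$ lie in $N(x)$. The number $X_z$ of indices $i$ with $x_i\in A_z$ is binomial, and $\E e^{X_z}\le e^{2n\mu(A_z)}$. Hence
\begin{equation}\label{eqn:sample}
X_z\le2n\mu(A_z)+5Dj
\end{equation}
holds for all $j$ and $z$, except with probability at most $\sum_{j\ge1}2^{Dj}e^{-5Dj}=O(n^{-3})$.

Assume \eqref{eqn:sample}, and let $\nu$ and $q$ be given. Take $j=\lceil16D/q\rceil$, and draw the entries of $z$ independently from $\nu$. If $\nu(N(x))\ge q$, then $\PP(x\notin A_z)\le e^{-2D}$ by Chernoff's bound. If $\nu(N(x))<q/4$, then $\PP(x\in A_z)\le2^{-8D}e^{jq/4}\le e^{-D}$. Since $2^De^{-D}<1$, some $z$ satisfies
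\[
\{x:\nu(N(x))\ge q\}\subseteq A_z\subseteq\{x:\nu(N(x))\ge q/4\}.
\]
The lemma follows from \eqref{eqn:sample}, as $j\le17D/q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
We have $\rho\le1/4$, $\alpha=2/(1+\rho)$, and $\beta=2\rho/(1+\rho)$. Choose $R<I/\beta$ so close to $I/\beta$ that $3-J/R>\max\{\tau(\alpha)-\varepsilon,0\}$. This is possible since $J\le3\rho^2/2\le3I$ gives $\tau(\alpha)>0$. By \eqref{eqn:taylor},
\[
R<\frac\rho4\Big(1+\frac{\rho^2}2\Big)(1+\rho)<\frac\rho3.
\]
Put $w=2\rho/3$, and fix $s\ge25$ large enough for Lemma~\ref{lem:means}. We claim that the following holds with probability $1-O(n^{-3})$: if $H$ has a bipartite subgraph with minimum degree $d$ and parts $S,T$, where $|S|\le|T|=m$, then
\begin{equation}\label{eqn:degree}
d\le\max\{s,m^{\alpha-1}\}.
\end{equation}
A graph with $v$ vertices and $e$ edges has a bipartite subgraph of minimum degree at least $e/(2v)$. So the claim implies that $H$ is $(2s,\alpha)$-sparse, and Lemma~\ref{lem:triangles} then completes the proof.

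First consider $m<D^6$. If $d>s$, then $m\ge s$ and every vertex of $T$ has at least $s$ neighbors in $S$. Fix disjoint $S$ and $T$, and expose the points of $S$. By Lemma~\ref{lem:means}, we need only consider the case where all $s$-subsets of $S$ satisfy \eqref{eqn:mean}. By \eqref{eqn:common}, each vertex of $T$ then has at least $s$ neighbors in $S$ with probability at most
\[
m^se^{-\rho^2D/(2w)}\le D^{6s}e^{-3\rho D/4},
\]
independently of the others. There are at most $n^{2m}\le e^{2\rho Dm/3}$ choices for $(S,T)$. The total probability is therefore at most
\[
\sum_{m\ge s}\big(D^{6s}e^{-\rho D/12}\big)^m=O\big(e^{-\rho sD/24}\big)=O(n^{-3}).
\]

Now assume the conclusion of Lemma~\ref{lem:transfer}, and suppose that $m\ge D^6$ and $d>m^{\alpha-1}$. Then $d>D^{18/5}\ge1360D^3$ for large $n$. Let $\nu$ be the distribution of $x_i$ for a uniform $i\in S$. Let $B$ be the set of $y\in Q$ that lie in $N(x_i)$ for at least $d/4$ indices $i\in S$. Lemma~\ref{lem:transfer} with $q=d/|S|$ gives
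\[
m\le2n\mu(B)+85D^2|S|/d\le2n\mu(B)+m/2,
\]
so $\mu(B)\ge m/(4n)$.

Let $\nu'$ be the uniform measure on $B$, and list the numbers $\nu'(N(x_i))$, for $i\in S$, as $q_1\ge q_2\ge\cdots$. Their sum is at least $d/4$. Since $\sum_{\ell\le n}1/\ell\le2D$, some $\ell\le|S|$ satisfies $\ell q_\ell\ge d/(8D)$. Let $A=\{x\in Q:\nu'(N(x))\ge q_\ell/4\}$. Applying Lemma~\ref{lem:transfer} again, we get
\[
\ell\le2n\mu(A)+85D^2/q_\ell\le2n\mu(A)+680D^3\ell/d\le2n\mu(A)+\ell/2,
\]
so $\mu(A)\ge\ell/(4n)$.

The pairs $(x,y)\in A\times B$ with $\ip{x}{y}\ge\rho D$ have $(\mu\times\mu)$-measure at least $\mu(A)\mu(B)q_\ell/4$. On each such pair, the density in Theorem~\ref{thm:hyper} is at least $e^{ID}$. Hence
\[
e^{ID}\mu(A)\mu(B)q_\ell/4\le\big(\mu(A)\mu(B)\big)^{\alpha/2}.
\]
Our lower bounds on $\mu(A)$ and $\mu(B)$ now give $q_\ell\le16e^{-ID}n^\beta(\ell m)^{-\beta/2}$. Since $\ell\le m$ and $I>\beta R$, we conclude that
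\[
d\le8D\ell q_\ell\le128De^{-(I-\beta R)D}m^{1-\beta}<m^{\alpha-1}
\]
for large $n$. This contradiction proves \eqref{eqn:degree}.
\end{proof}

\end{document}
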